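\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Warnaar's summation by transposing a matrix]
{Warnaar's $\tilde A_{n-1}$ summation and Krattenthaler's conjecture
by transposing a matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $\tilde A_{n-1}$ basic hypergeometric summation
conjectured by Warnaar and proved by Krattenthaler. Its two sides are the
column expansion and the row expansion of one determinant. The only result used
is Vandermonde's determinant formula. The same determinant yields the
transformation between $n$-fold and $m$-fold sums that Krattenthaler
conjectured as a generalization.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be an indeterminate. We write $(q)_j=(1-q)\cdots(1-q^j)$ for $j\ge0$
and $1/(q)_j=0$ for $j<0$, and $\binom x2=x(x-1)/2$ for every integer $x$.
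Fix integers $M_1,M_2\ge0$ and put $N=M_1+M_2$. For $k\in\mathbb Z^n$ we
always write
\[
|k|=k_1+\dots+k_n,\qquad a_i=nk_i+i\quad(1\le i\le n).
\]

\begin{theorem}[conjectured by Warnaar, proved by Krattenthaler \cite{K}]
\label{thm:sum}
For integers $n\ge1$ and $-M_1\le S\le M_2$,
\begin{multline}\label{eq:sum}
\sum_{|k|=S}(-1)^{(n-1)S}q^{\binom{n+1}2\sum_i k_i^2+\sum_i ik_i}
\prod_{1\le i<j\le n}(1-q^{a_j-a_i})\\
\times\prod_{i=1}^n\frac{(q)_{N+i-1}}{(q)_{M_1+a_i-1}\,(q)_{M_2+n-a_i}}
=q^{(n+1)\binom{S+1}2}\frac{(q)_N}{(q)_{M_1+S}\,(q)_{M_2-S}}.
\end{multline}
\end{theorem}

\subsection*{Previous proofs}
The limit $M_2\to\infty$ is essentially due to Milne \cite[Theorem~1.9]{Mi}.
Gessel and Krattenthaler \cite[Theorem~22]{GK} proved that limit using
cylindric partitions. I know of two proofs of the full theorem.

Krattenthaler \cite{K} first reduces to $S=0$ by rotating the summation
indices, and to $M_1\equiv M_2\equiv0\pmod n$ by polynomial interpolation.
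He then applies a limiting case of Milne's $A_n$ Watson transformation,
Ramanujan's ${}_1\psi_1$ summation, a cancellation over $n$th roots of unity,
and his own determinant lemma. The second proof, also recorded in
\cite[\S1]{K}, deduces the theorem from an identity for supernomial
coefficients due to Schilling and Shimozono \cite{SS}, which comes from the
theory of affine crystals; see also \cite[\S6]{W}.

\subsection*{What is new}
We show that the left side of \eqref{eq:sum} is a coefficient of an explicit
determinant (Theorem~\ref{thm:det}), and that transposing the matrix turns it
into the right side. The proof uses only linearity in the columns and
Vandermonde's formula. It needs no summation or transformation formula, not
even the $q$-binomial theorem, and no representation theory. It treats all
$n,M_1,M_2,S$ at once, with no limits and no preliminary reductions.

Sections~\ref{sec:det} and~\ref{sec:proof} contain the whole proof of
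Theorem~\ref{thm:sum}. Section~\ref{sec:conj} deduces the conjecture stated in
\cite{K}, of which I know no earlier proof. Section~\ref{sec:credit} credits
the ideas behind the argument.

\section{The determinant}\label{sec:det}

For $k\in\mathbb Z^n$ put $e(k)=\sum_{i=1}^n\bigl(n\binom{k_i}2+ik_i\bigr)$ and
\[
W(k)=(-1)^{(n-1)|k|}\,q^{\sum_i\binom{nk_i+1}2}
\prod_{i<j}(1-q^{a_j-a_i})
\prod_{i=1}^n\frac{(q)_{N+i-1}}{(q)_{M_1+a_i-1}\,(q)_{M_2+n-a_i}}.
\]
For positive integers $n,m$ define the finite sum
\[
F_{n,m}(S)=\sum_{k\in\mathbb Z^n,\ |k|=S}q^{m\,e(k)}\,W(k).
\]
Let $I=\{1-M_1,\dots,M_2\}$, an interval of $N$ integers. An empty determinant
equals $1$.

\begin{theorem}\label{thm:det}
For all positive integers $n,m$,
\begin{equation}\label{eq:det}
\frac{\det_{r,j\in I}\bigl(q^{-rj}(1+zq^{nr+mj})\bigr)}
{\det_{r,j\in I}\bigl(q^{-rj}\bigr)}
=q^{-(n+m)\binom{M_1}2}\sum_{S}F_{n,m}(S)\,z^{M_1+S}.
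\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sum} from Theorem~\ref{thm:det}]
Interchanging $n$ and $m$ transposes the matrix in the numerator of
\eqref{eq:det}. Hence
\begin{equation}\label{eq:sym}
F_{n,m}(S)=F_{m,n}(S).
\end{equation}
Take $m=1$. Since $\binom{nx+1}2+n\binom x2=\binom{n+1}2x^2$, the sum
$F_{n,1}(S)$ is the left side of \eqref{eq:sum}. The sum $F_{1,n}(S)$ has the
single term $k_1=S$, which is the right side of \eqref{eq:sum}.
\end{proof}

\section{Proof of Theorem~\ref{thm:det}}\label{sec:proof}

For a finite sequence of integers $u$, let
$\Delta(u)=\prod_{s<t}(q^{-u_t}-q^{-u_s})$. Intervals are read as increasing
sequences. For $u=(u_j)_{j\in I}$, Vandermonde's formula gives
\begin{equation}\label{eq:vdm}
\det_{r,j\in I}\bigl(q^{-ru_j}\bigr)
=q^{(M_1-1)\sum_j u_j}\,\Delta(u)
=q^{-\sum_j ju_j}\prod_{s<t}(1-q^{u_t-u_s}).
\end{equation}
Let $K=\{1-M_1,\dots,M_2+n\}$, and call $k\in\mathbb Z^n$ \emph{admissible} if
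all $a_i$ lie in $K$. The admissible $k$ form a box in $\mathbb Z^n$ containing
$0$, and $W(k)=0$ for all other $k$.

\subsection*{Step 1: expand by columns}
By linearity in the columns, the numerator in \eqref{eq:det} equals
\begin{equation}\label{eq:exp}
\sum_{J\subseteq I}z^{|J|}\,q^{m\sum_{j\in J}j}
\det_{r,j\in I}\bigl(q^{r(n-c_j)}\bigr),
\qquad
c_j=\begin{cases}j,&j\in J,\\ j+n,&j\in I\setminus J.\end{cases}
\end{equation}
If $j\in I\setminus J$ and $j+n\in J$, two columns coincide. So we keep only
those $J$ that meet each residue class of $I$ modulo $n$ in an initial segment,
possibly empty.

Each residue class has exactly one more element in $K$ than in $I$, namely its
largest. So the remaining sets $J$ correspond bijectively to the admissible $k$:
in the class of $i$, the set $J$ consists of the elements of $K$ smaller than
$a_i$. The $c_j$ in this class are then all the elements of $K$ in the class
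except $a_i$. Thus the concatenation $(c,a)$ of $c=(c_j)_{j\in I}$ and
$a=(a_1,\dots,a_n)$ is a permutation of $K$.

For $k=0$ we have $J=\{1-M_1,\dots,0\}$. Raising $k_i$ by one within the box
adds the element $j=nk_i+i$ to $J$, and raises $e(k)$ by this same number. It
also interchanges the two entries $c_j=j+n$ and $a_i=j$ of $(c,a)$. Therefore
\begin{equation}\label{eq:stats}
|J|=M_1+|k|,\qquad
\sum_{j\in J}j=e(k)-\binom{M_1}2,\qquad
\sgn(c,a)=\pm(-1)^{|k|},
\end{equation}
with the sign $\pm$ independent of $k$. By \eqref{eq:exp} and
\eqref{eq:stats}, it remains to prove that, for admissible $k$,
\begin{equation}\label{eq:term}
V(k):=\frac{\det_{r,j\in I}\bigl(q^{r(n-c_j)}\bigr)}
{\det_{r,j\in I}\bigl(q^{-rj}\bigr)}
=q^{-n\binom{M_1}2}\,W(k).
\end{equation}

\subsection*{Step 2: evaluate one term}
Write $X\doteq Y$ if $X=\pm q^dY$, where the sign and the integer $d$ do not
depend on $k$. Since $\sum_j c_j+\sum_i a_i$ does not depend on $k$,
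formula \eqref{eq:vdm} gives
\begin{equation}\label{eq:V}
V(k)\doteq q^{(1-M_1)\sum_i a_i}\,\frac{\Delta(c)}{\Delta(I)}.
\end{equation}
For $x\in K$ put $P(x)=\prod_{u\in K\setminus\{x\}}(q^{-x}-q^{-u})$. The product
$\prod_iP(a_i)$ has one factor for each pair $\{a_i,c_j\}$, and two opposite
factors for each pair $\{a_i,a_j\}$ with $i<j$. Hence
\begin{equation}\label{eq:compl}
\Delta(c)=(-1)^{\binom n2}\,\frac{\Delta(c,a)\,\Delta(a)}{\prod_iP(a_i)}.
\end{equation}
The factors on the right are
\begin{align*}
\Delta(a)&=q^{-\sum_i(i-1)a_i}\prod_{i<j}(1-q^{a_j-a_i}),\\
\Delta(c,a)&\doteq(-1)^{|k|}\Delta(K)
\doteq(-1)^{|k|}\Delta(I)\prod_{i=1}^n(q)_{N+i-1},\\
P(a_i)&\doteq q^{a_i}\!\!\prod_{u\in K\setminus\{a_i\}}\!\!(1-q^{u-a_i})
\doteq(-1)^{nk_i}\,q^{a_i-\binom{M_1+a_i}2}\,(q)_{M_1+a_i-1}\,(q)_{M_2+n-a_i}.
\end{align*}
The second line uses \eqref{eq:stats} and the fact that $M_2+i$ has $N+i-1$
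predecessors in $K$. The third uses
$\prod_{t=1}^b(1-q^{-t})=(-1)^bq^{-\binom{b+1}2}(q)_b$ with $b=M_1+a_i-1$.

Substitute these into \eqref{eq:compl} and \eqref{eq:V}. We obtain the sign and
the two products in the definition of $W(k)$. The index $i$ contributes to the
exponent of $q$ the amount
\[
(1-M_1)a_i-(i-1)a_i-a_i+\binom{M_1+a_i}2
=\binom{nk_i+1}2+\binom{M_1}2-\binom i2 .
\]
So $V(k)\doteq W(k)$.

To find the constant $\pm q^d$, take $k=0$ and compare lowest terms in $q$.
Clearly $W(0)=1+O(q)$. For $k=0$ the sequence $c$ is increasing. So, by the last
expression in \eqref{eq:vdm}, the lowest term of each determinant in
\eqref{eq:term} is the product of its diagonal entries. The lowest term of
$V(0)$ is therefore
\[
\prod_{j\in I}q^{j(n-c_j+j)}=\prod_{j=1-M_1}^0q^{nj}=q^{-n\binom{M_1}2}.
\]
This proves \eqref{eq:term}, and with it Theorems~\ref{thm:det}
and~\ref{thm:sum}.\qed

\subsection*{Example}
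For $M_1=M_2=1$ the left side of \eqref{eq:det} is
\[
\frac1{q^{-1}-1}
\begin{vmatrix}1+z&1+zq^m\\ 1+zq^n&q^{-1}(1+zq^{n+m})\end{vmatrix}
=1+\frac{1-q^{n+1}-q^{m+1}+q^{n+m}}{1-q}\,z+q^{n+m}z^2 .
\]
For $n=2$ the coefficient of $z$ is $(1+q+q^2)-q^{m+1}$. Its two parts are the
terms $k=(0,0)$ and $k=(1,-1)$ of $F_{2,m}(0)$. For $m=1$ and any $n$ the
coefficient of $z$ is $1+q$, as \eqref{eq:sum} asserts.

\section{Krattenthaler's conjecture}\label{sec:conj}

For $k\in\mathbb Z^n$ with $|k|=S$, put
\[
E(k)=\frac{n(n+m)}2\sum_ik_i^2+m\sum_iik_i-m\binom{S+1}2-\frac{nS(S+m)}2,
\]
and define
\begin{multline*}
G_{n,m}(S)=\sum_{k\in\mathbb Z^n,\ |k|=S}(-1)^{(n-1)S}q^{E(k)}
\prod_{i<j}(1-q^{a_j-a_i})\\
\times\prod_{i=1}^n
\frac{(q)_{N+i-1}}{(q)_{M_1-S+a_i-1}\,(q)_{M_2+S+n-a_i}}.
\end{multline*}
The next statement is the Conjecture of \cite[\S1]{K}, where it is posed for
$-M_1\le S_1,S_2\le M_2$. Its limit $M_2\to\infty$ is \cite[Theorem~26]{GK}.

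\begin{theorem}\label{thm:conj}
For all positive integers $n,m$ and all integers $S_1,S_2$,
\[
G_{n,m}(S_1)=G_{m,n}(S_2).
\]
\end{theorem}

\begin{proof}
If $|k|=0$, then $E(k)=m\,e(k)+\sum_i\binom{nk_i+1}2$. Thus
$G_{n,m}(0)=F_{n,m}(0)$, which is symmetric in $n$ and $m$ by \eqref{eq:sym}.
It remains to show that $G_{n,m}(S)$ does not depend on $S$. This is the
``rotation trick'' of \cite{GK,K}, which we write out.

The map $k\mapsto k'=(k_n+1,k_1,\dots,k_{n-1})$ is a bijection from the vectors
of sum $S$ to those of sum $S+1$. It replaces $a$ by
$(a_n+1,a_1+1,\dots,a_{n-1}+1)$. So it permutes the numbers $a_i-S$, and leaves
the last product in the summand unchanged. It multiplies
$\prod_{i<j}(1-q^{a_j-a_i})$ by $(-1)^{n-1}q^{-h}$, where
\[
h=\sum_{i<n}(a_n-a_i)=n^2k_n+\binom n2-nS.
\]
It multiplies $(-1)^{(n-1)S}q^{E(k)}$ by $(-1)^{n-1}q^{h}$, because
\begin{multline*}
E(k')-E(k)=\frac{n(n+m)}2(2k_n+1)+m(S+1-nk_n)\\
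-m(S+1)-\frac n2(2S+1+m)=h.
\end{multline*}
Hence $G_{n,m}(S+1)=G_{n,m}(S)$, term by term.
\end{proof}

\section{Sources of the ideas}\label{sec:credit}

Nothing in this section is used in the proofs. Sorting exponents by residue
class, as in Step~1, is the classical device behind $n$-cores and
$n$-quotients of partitions. Passing to the complementary set of exponents, as
in \eqref{eq:compl}, is the usual way to conjugate a partition. For both see
\cite[Chapter~I, \S1]{Mac}.

The determinant was suggested by knot theory. Up to a monomial factor and a
sign, $V(k)$ is a principally specialized Schur function. For coprime $n$ and
$m$, the sum $F_{n,m}(S)$ then has the form of the Rosso--Jones formula
\cite{RJ} for the $(n,m)$ torus knot coloured by
$\Lambda^{M_1+S}\mathbb C^N$. The invariants of this knot are well known to be
symmetric in $n$ and $m$. See \cite{BEM} for this symmetry, for the torus knot
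operators of Labastida, Llatas and Ramallo, and for matrix integrals
representing the invariants. I have not seen this symmetry connected with
Theorems~\ref{thm:sum} and~\ref{thm:conj} before. Formula \eqref{eq:det}
reduces the symmetry needed here to $\det A=\det A^{\mathsf T}$, with no knot
theory and no coprimality assumption.

\end{document}
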